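\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Rk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\adj}{adj}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\CQFD}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:} }

\title{The optimal exponent in averaging lemmas\\ with a force term}
\author{Claude}
\date{Autonomous unpublished manuscript}

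\begin{document}
\maketitle

\begin{abstract}
We study velocity averages of $L^2$ solutions of a transport equation with a force, under the usual non degeneracy condition of exponent $\alpha$. If the velocity field has $k$ derivatives and the force has $k-1$, the averages gain any number of derivatives below $\frac{\alpha}{2}\frac{k}{k+1}$. Examples with a constant force show that no larger exponent holds in all dimensions. In particular the exponent $\alpha/2$, stated by Berthelin and Junca, is not attained in general. For smooth coefficients we obtain every exponent below $\alpha/2$, even when the velocity field depends on time and space. The regularity results extend to $L^p$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Sous la condition usuelle de non d\'eg\'en\'erescence d'exposant $\alpha$, si le champ de vitesse poss\`ede $k$ d\'eriv\'ees et la force $k-1$, les moyennes en vitesse sont dans $H^s_{loc}$ pour tout $s<\frac{\alpha}{2}\frac{k}{k+1}$. Des exemples \`a force constante montrent qu'aucun exposant plus grand ne convient en toute dimension. On traite aussi les champs r\'eguliers d\'ependant du temps et de l'espace, ainsi que le cadre $L^p$.
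\end{abstract}

\tableofcontents

\section{Introduction}

The velocity averages of a solution of a kinetic equation are smoother than the solution itself. This is a standard source of compactness for Vlasov systems \cite{DL} and for conservation laws \cite{LPT}. We ask how much of this smoothing survives in the presence of a force. The equation is
\begin{equation}\label{eq}
\partial_tf+\dv_x(af)+\dv_v(Ff)=g,\qquad (t,x,v)\in\R\times\R^N\times\R^M,
\end{equation}
with $a=a(v)$ and $F=F(t,x,v)$, and the averages are
$$\rho_\psi(t,x)=\int_{\R^M}f(t,x,v)\psi(v)\,dv .$$
If $\dv_vF$ is locally bounded, writing the force term as $F\cdot\nabla_vf$ only changes $g$. We put $X=(t,x)$, $d=N+1$ and $b=(1,a)$. The non degeneracy condition is that, for some $A,C>0$ and $0<\alpha\le1$,
\begin{equation}\label{ND}
\meas\{v\in[-A,A]^M;\ |b\cdot\zeta|<\eta\}\le C\eta^\alpha
\qquad\mbox{for all }\zeta\in S^N,\ \eta>0 .
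\end{equation}
Throughout, $\psi$ is a Lipschitz function on $\R^M$ supported in $[-A,A]^M$. The classical results are the following (\cite{GLPS}, \cite{DLM}; see also \cite{Be}).

\medskip
\noindent{\bf Theorem [Golse, Lions, Perthame, Sentis -- DiPerna, Lions, Meyer]}\\
{\it Let $f,g\in L^2_{loc}$ satisfy \eqref{eq}, where $a$ is locally Lipschitz and satisfies \eqref{ND}. If $F=0$, then $\rho_\psi\in H^{\alpha/2}_{loc}$. If $F\in L^\infty_{loc}$, then $\rho_\psi\in H^{\alpha/4}_{loc}$.}
\medskip

For smooth coefficients, G\'erard and Golse \cite{GG} recover half a derivative under a transversality assumption, which forces $\alpha=1$. Under \eqref{ND} alone, equations with variable coefficients are studied by G\'erard \cite{Ge}, by Erceg, Karlsen and Mitrovi\'c \cite{EKM}, and by Alphonse, Guelmame and Vovelle \cite{AGV}. These works allow rougher coefficients and obtain smaller gains. For instance, the exponent in \cite{AGV} is $\alpha/(4d(\alpha+2d))$.

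Berthelin and Junca \cite{BJ} proposed that a smooth force should cost nothing. Their Theorem 1 states that \eqref{ND} gives $\rho_\psi\in H^{\alpha/2}_{loc}$ when $a$ and $F$ are $C^{N+3}$. The proof removes the force by a change of variable $v=V(X,w)$. However, the new velocity field $b(V(X,w))$ depends on $X$, and the averaging lemma then applied to it requires a field independent of $X$. Theorem \ref{T2} below shows that the statement itself fails. To our knowledge, $\alpha/4$ was thus the best exponent available under these hypotheses.

We determine the correct one. For non-integer $k$, the notations $W^{k,\infty}$ and $C^k$ both stand for the H\"older space.

\begin{Th}[$L^2$ result]\label{T1}
Let $k\ge1$ be a real number, $a\in W^{k,\infty}_{loc}(\R^M)$ and $F\in W^{k-1,\infty}_{loc}(\R^{d+M})$. Assume \eqref{ND}. If $f,g\in L^2_{loc}$ satisfy \eqref{eq}, then
$$\rho_\psi\in H^s_{loc}(\R^d)\qquad\mbox{for all }\ s<s_k:=\frac\alpha2\,\frac{k}{k+1}.$$
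\end{Th}

\begin{Th}[Optimality, with $F$ constant]\label{T2}
Let $N\ge1$, $A=1$, $0<\alpha\le1$ and $F=(1,0,\dots,0)$. In each of the following cases there are $a$ satisfying \eqref{ND}, $\psi\in C_c^\infty$, and compactly supported $f,g\in L^2$ satisfying \eqref{eq}, with the stated properties.
\begin{enumerate}
\item If $k\ge1$ and $M>N+2+\alpha k$: $a\in C^k$, and $\rho_\psi\notin H^s_{loc}$ for every $s>s_k$.
\item If $\alpha$ is rational and $M$ is large enough: $a\in C^\infty$, and $\rho_\psi\notin H^{\alpha/2}_{loc}$.
\end{enumerate}
\end{Th}

\begin{Rk}
The exponent $s_k$ increases from the value $\alpha/4$ of \cite{DLM}, at $k=1$, towards the force-free value $\alpha/2$. Under the hypotheses of \cite[Theorem 1]{BJ} it equals $\frac\alpha2\frac{N+3}{N+4}$. Theorem \ref{T2} does not affect the $H^{1/\gamma}$ estimate of \cite[Theorem 2]{BJ}, which rests on another non degeneracy condition.
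\end{Rk}

\begin{Rk}
We do not decide the endpoint $s=s_k$ for $1<k<\infty$. Nor do we exclude a larger exponent when $M\le N+2+\alpha k$.
\end{Rk}

The method also applies when the velocity field is heterogeneous. For smooth fields it gives the exponent $\alpha/2$ expected in \cite{AGV}, up to the endpoint, which Theorem \ref{T2} rules out.

\begin{Th}[$L^2$ result with $a$ depending on $(t,x)$]\label{T3}
Let $a(t,x,v)$ and $F(t,x,v)$ be $C^\infty$. Assume that \eqref{ND} holds locally uniformly in $(t,x)$ and that $\supp\psi\subset\,]-A,A[^M$. If $f,g\in L^2_{loc}$ satisfy \eqref{eq}, then $\rho_\psi\in H^s_{loc}$ for all $s<\alpha/2$.
\end{Th}

\begin{Th}[$L^p$ result]\label{T4}
Let $1<p<\infty$ and let $f,g\in L^p_{loc}$ satisfy \eqref{eq}. With the coefficients of Theorem \ref{T1},
$$\rho_\psi\in W^{s,p}_{loc}\qquad\mbox{for all }\ s<\frac{k}{k+1}\,\frac{\alpha}{\max(p,p')}.$$
In the setting of Theorem \ref{T3}, the same holds for all $s<\alpha/\max(p,p')$.
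\end{Th}

Let us explain the value of $s_k$. At frequency $\lambda$, the coefficients can be replaced by Taylor polynomials on cubes of side $r=\lambda^{-1/(k+1)}$. For polynomial coefficients we prove that the averages obey the same Fourier bound as without force, up to a factor $\lambda^\eps$ (Proposition \ref{PW}). This bound can be summed over the cubes, and it gives $(\lambda r)^{-\alpha/2}=\lambda^{-s_k}$.

Several tools are borrowed. The rescaling argument uses a stratification, as in the proof of Sard's theorem, and repeated reparametrizations in the spirit of Yomdin \cite{Yo}. We also use the coordinates of Nagel, Stein and Wainger \cite{NSW}, whose role for averages over curves was shown by Tao and Wright \cite{TW}.

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 the examples of Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Sections 4 and 5.

\section{Main Theorem in the $L^2$ framework}

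In any dimension $n$, we write $Q_R=[-R,R]^n$ and $\D_R=\{z\in\C^n;\ \max|z_i|<R\}$. All holomorphic maps are real at real points. Let $\cA$ be the set of vector fields
$$L=\beta(y,w)\cdot\nabla_y+\gamma(y,w)\cdot\nabla_w,\qquad (y,w)\in\R^d\times\R^M,$$
whose coefficients are holomorphic and bounded by $1$ on $\D_4$. Norms of functions without subscript are $L^2$ norms, and
$$\|f\|_L^2=\|f\|^2+\|Lf\|^2,\qquad \langle f,h\rangle=\iint f(y,w)\overline{h(y)}\,dy\,dw .$$

A \emph{chart} is a holomorphic map $\Psi:\D_4\to\D_3$ of the form $\Psi(y,w)=(Y(y),W(y,w))$, where $Y$ and each $W(y,\cdot)$ are injective, and where $\det DY$ and $\det D_wW$ are non zero constants. The moduli of these constants are denoted by $\delta$ and $\omega$. Charts can be composed, and a comparison of volumes gives $\omega\le1$.

Finally we fix $S\in C_c^\infty(\{|\xi|<2\})$ with $0\le S\le1$ and $S=1$ for $|\xi|\le1$, and we set $S_\Lambda=S(D_y/\Lambda)$.

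\subsection{One rescaling step}

The next Proposition expresses an average in terms of averages of the same kind. In each of them, either the time scale or the frequency has been much reduced.

\begin{Prop}[Rescaling]\label{PS}
Let $0<\eps<1$. There are constants $C_*,\Lambda_*$ and a finite list of quadruples $(\Psi_j,\tau_j,\kappa_j,\cK_j)$ as follows. Each $\Psi_j=(Y_j,W_j)$ is a chart, $\tau_j,\kappa_j\in\,]0,1]$, $\cK_j(y,s)$ is a Schwartz function vanishing for $y\notin Q_1$, and
\begin{equation}\label{s1}
\theta_j:=\tau_j\kappa_j\le\tfrac12,\qquad \|DY_j^{-1}\|\le\theta_j^{-\eps}/\kappa_j\quad\mbox{on }\D_4 .
\end{equation}
Every $L\in\cA$ determines a sublist on which $L_j:=\tau_j\Psi_j^*L\in\cA$ and which has the following property. Let $\Lambda\ge\Lambda_*$, let $f$ be supported in $Q_1$ with $\|f\|_L<\infty$, let $h\in L^2(\R^d)$, and set
\begin{equation}\label{hj}
h_j(y)=\int \cK_j(y,s)\,h\big(Y_j(y)+s/\Lambda\big)\,ds .
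\end{equation}
Then there are $f_j$ supported in $Q_1$ such that, summing over the sublist,
\begin{gather}
\Big|\langle f,S_\Lambda h\rangle-\sum_j(\tau_j\omega_j)^{1/2}\langle f_j,S_{\kappa_j\Lambda}h_j\rangle\Big|\le C_*\Lambda^{-1}\|f\|_L\|h\|,\label{s2}\\
\sum_j\theta_j^\eps\|f_j\|_{L_j}^2\le\tfrac12\|f\|_L^2,\qquad \sum_j\theta_j^\eps\|h_j\|^2\le\tfrac12\|h\|^2 .\label{s3}
\end{gather}
\end{Prop}

\pr By Montel's theorem, $\cA$ is compact for uniform convergence on $\D_3$. It is therefore enough to treat all $L$ in some neighborhood of a given $L_0\in\cA$. Let $\ell=\beta\cdot\xi+\gamma\cdot\eta$ and let $H$ be its Hamiltonian vector field. Define $\ell_0$ and $H_0$ from $L_0$ in the same way.

We use the left quantization $\Op(e)=e(y,w,D_y/\Lambda,D_w/\Lambda)$, and we cut off the coefficients of $L$ outside a neighborhood of $Q_2$. We need the following standard facts \cite[Chapter 4]{Zw}, which are uniform on bounded sets of $C_c^\infty$ symbols. Up to $O(\Lambda^{-1})$ in operator norm, $\Op$ respects products and adjoints, $[L,\Op(e)]=\Op(He)$, and $(i\Lambda)^{-1}\Op(e)L=\Op(e\ell)$. Moreover, for a finite family of symbols,
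\begin{equation}\label{gar}
\sum_j\|\Op(e_j)f\|^2\le\Big(\sup\sum_j|e_j|^2+o(1)\Big)\|f\|^2\qquad(\Lambda\to\infty).
\end{equation}

\step{Step 1, stratification}
Let $\mathcal Z$ be the set of points $(y,w,\xi,0)$ with $(y,w)$ in the interior of $Q_2$. Consider an analytic submanifold $\cM\subset\mathcal Z$ which is a coordinate ball and is defined, in an open subset of phase space, by $q=0$ with $q$ an analytic submersion. Let $\vartheta$ be the restriction of $\xi\cdot dy$ to $\cM$, and let
$$\cD=\{V\in T\cM;\ \vartheta(V)=0,\ \iota_Vd\vartheta=0\}.$$
We call $z\in\cM$ \emph{regular} in each of the following cases.
\begin{itemize}
\item[(0)] $\ell_0(z)\ne0$.
\item[(I)] One component of $H_0q(z)$ is not zero. We then keep only the corresponding component of $q$, with the sign for which $H_0q(z)>0$.
\item[(II)] $\ell_0$ and $H_0q$ vanish on $\cM$, and the spaces $\cD$, $\cD\cap\ker dy$, $\cD\cap\ker(dy,dw)$ and $T\cM\cap\ker(dy,d\xi)$ have constant dimensions near $z$.
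\end{itemize}
These dimensions are coranks of analytic matrices. Hence the other points of $\cM$ lie in the zero set of a non zero analytic function $u$ on $\cM$. This zero set is covered by the countably many hypersurfaces $\{u'=0,\ du'\ne0\}$, where $u'$ ranges over the derivatives of $u$ of order $\ge0$. By induction on the dimension, $\mathcal Z$ is the union of the regular points of countably many such manifolds $\cM$.

\step{Step 2, the local statement}
Fix $\chi\in C_c^\infty$ equal to $1$ near $0$. We claim that each regular point has a neighborhood $O$ with the following property. For every $e_0\in C_c^\infty(O)$ there is $C$ such that, for all large $K$ and for $e=e_0\chi(Kq)$, the quantity $\langle\Op(e)f,S_\Lambda h\rangle$ has an expansion as in \eqref{s2}, with $L_j\in\cA$ and
\begin{equation}\label{loc}
\theta_j=\frac1K,\quad \|DY_j^{-1}\|\le\frac C{\kappa_j},\quad \sum_j\|f_j\|^2_{L_j}\le C\|f\|_L^2,\quad\sum_j\|h_j\|^2\le C\|h\|^2 .
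\end{equation}
Here and in Steps 3 and 4, \emph{constants denoted by $C$ do not depend on $K$}. The numbers $C_*,\Lambda_*$ and the neighborhood of $L_0$ may depend on $K$.

In case (0), we have $\Op(e)f=(i\Lambda)^{-1}\Op(e/\ell)Lf+O(\Lambda^{-1}\|f\|)$, so the empty sum will do.

In the other cases we shall write $e=\sum e_j$ and choose $n_j(y,\xi)\in C_c^\infty$, with $0\le n_j\le1$ and $n_j=1$ on $\supp e_j$, such that
\begin{equation}\label{sup}
\begin{array}{ll}
(y,w)\in\Psi_j(Q_1)&\mbox{on }\supp e_j,\\[2pt]
y=Y_j(\hat y)\mbox{ with }\hat y\in Q_1\mbox{ and }|DY_j(\hat y)^T\xi|\le\kappa_j/2\quad&\mbox{on }\supp(n_jS).
\end{array}
\end{equation}
We then define
$$f_j=(\delta_j\omega_j/\tau_j)^{1/2}\,(\Op(e_j)f)\circ\Psi_j,\qquad h_j=\delta_j^{1/2}\,(\Op(n_jS)h)\circ Y_j .$$
The function $h_j$ has the form \eqref{hj}. In $\langle\Op(e_j)f,S_\Lambda h\rangle$ we can replace $S_\Lambda$ by $\Op(n_jS)$, with an error $O(\Lambda^{-1}\|f\|\|h\|)$. After the change of variables $\Psi_j$, this bracket equals $(\tau_j\omega_j)^{1/2}\langle f_j,h_j\rangle$. By \eqref{sup} and non stationary phase, $\|h_j-S_{\kappa_j\Lambda}h_j\|=O(\Lambda^{-1}\|h\|)$. This gives the expansion. To obtain \eqref{loc}, we shall use
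\begin{equation}\label{nor}
\|f_j\|_{L_j}^2=\tau_j^{-1}\|\Op(e_j)f\|^2+\tau_j\|L\Op(e_j)f\|^2,\qquad\|h_j\|=\|\Op(n_jS)h\| .
\end{equation}
Let $(y_0,w_0)$ be the base point of $z$.

\step{Step 3, case (I), a shorter time}
Take $O$ small, with $H_0q>0$ on $\overline O$. We use a single term, with
$$\Psi(\hat y,\hat w)=(y_0,w_0)+\tfrac14(\hat y,\hat w),\qquad\tau=1/K,\qquad\kappa=1 .$$
Condition \eqref{sup} is then easily met. Choose real functions $e_1\in C_c^\infty(O)$ and $\chi_1\in C_c^\infty(\R)$, equal to $1$ on the supports of $e_0$ and $\chi$ respectively. Let $\Xi$ be a primitive of $\chi_1^2$. The symbol $e_2=e_1^2\,\Xi(Kq)$ is bounded by $C$, and
$$|He_2-K\tilde e^{\,2}|\le C,\qquad\mbox{where }\tilde e=e_1\chi_1(Kq)(Hq)^{1/2}.$$
Since $L+L^*$ is bounded, the scalar product of $[L,\Op(e_2)]f$ with $f$ is at most $C\|f\|_L^2$ in modulus. Hence $K\|\Op(\tilde e)f\|^2\le C\|f\|_L^2$ for large $\Lambda$. Both $e$ and $K^{-1}He$ are products of $\tilde e$ with smooth symbols bounded by $C$. Therefore
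$$\|\Op(e)f\|^2\le CK^{-1}\|f\|_L^2,\qquad\|L\Op(e)f\|^2\le CK\|f\|_L^2,$$
and \eqref{loc} follows from \eqref{nor}.

\step{Step 4, case (II), a lower frequency}
The distribution $\cD$ is involutive, because the Lie derivative of $\vartheta$ along a section of $\cD$ is zero. Near $z$, its leaves are the fibers of an analytic submersion $c:\cM\to\R^l$. The map $(y,\xi)$ has constant rank on $\cM$, and the kernel of its differential is contained in $\cD$. So $c$ is the restriction of an analytic function $c(y,\xi)$.

The field $H_0$ is tangent to $\cM$. On $\cM$ we have $\vartheta(H_0)=\ell_0=0$ and $\iota_{H_0}d\vartheta=-d\ell_0=0$. Thus $H_0$ is tangent to the leaves.

The maps $(c,y)$ and $(c,y,w)$ also have constant rank on $\cM$. For suitable splittings $y=(y',y'')$ and $w=(w',w'')$ of the coordinates, the projection of the leaf of label $c$ to the $(y,w)$ space is therefore a graph
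\begin{equation}\label{graph}
y'=\Upsilon(c,y''),\qquad w'=\Theta(c,y'',w''),
\end{equation}
with $\Upsilon,\Theta$ analytic. The field $L_0$, being the projection of $H_0$, is tangent to this graph. Since $\vartheta$ vanishes on the leaf, the covectors $\xi$ of the leaf are conormal to $\{y'=\Upsilon(c,y'')\}$.

Take $\chi_0\in C_c^\infty(\R^l)$ whose integer translates sum to $1$. For $j\in\mathbb Z^l$ put $e_j=e\,\chi_0(Kc-j)$, and keep the non zero terms. Since $(q,c)$ is a submersion, $\supp e_j$ lies within $C/K$ of the leaf of label $j/K$. Define $\Psi_j(\hat y,\hat w)=(y,w)$ by
\begin{align*}
y''&=y_0''+r\hat y'',& y'&=\Upsilon(j/K,y'')+C_0\hat y'/K,\\
w''&=w_0''+r\hat w'',& w'&=\Theta(j/K,y'',w'')+C_0\hat w'/K .
\end{align*}
We choose $r$ small, then $O$ small, then $C_0$ large. For large $K$, $\Psi_j$ is a chart, $\|DY_j^{-1}\|\le CK$, and the first line of \eqref{sup} holds.

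Take $n_j$ supported within $1/K$ of the projection of $\supp e_j$. On its support we have $|Kc-j|\le C$, so the $n_j$ have bounded overlap. By conormality we also have $|DY_j^T\xi|\le C/K$ there.

Suppose that $|L-L_0|\le1/K$ on $\D_3$. The holomorphic functions $L_0(y'-\Upsilon)$ and $L_0(w'-\Theta)$, with $c=j/K$ fixed, vanish on \eqref{graph}. They are thus bounded by $C/K$ on $\Psi_j(\D_4)$, and so $|\Psi_j^*L|\le C$. With $C_1$ large, the choice $\tau_j=1/C_1$, $\kappa_j=C_1/K$ gives $L_j\in\cA$ and \eqref{sup}.

Finally, $H_0q$ and $H_0c$ vanish on $\cM$. So $|Hq|+|Hc|\le C/K$ on $\supp e$, and $|He_j|\le C$. Now \eqref{loc} follows from \eqref{gar}, \eqref{nor} and the bounded overlap.

\step{Step 5, partition of unity}
By Step 1, $\mathcal Z$ is covered by a sequence of sets $\cM_i\cap O_i'$, $i\ge1$, where $O_i'\Subset O_i$ are open and $O_i$ is as in Step 2. Choose $\phi_i\in C_c^\infty(O_i)$ equal to $1$ on $O_i'$, and define successively
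$$\pi_i=\phi_i\,\chi(K_iq_i),\qquad e^{(i)}=\pi_i\prod_{i'<i}(1-\pi_{i'}).$$
Step 2 applies to $e^{(i)}$, with a constant $C^{(i)}\ge1$ which depends on $K_1,\dots,K_{i-1}$ but not on $K_i$. We take $K_i$ so large that $C^{(i)}K_i^{-\eps}\le2^{-i-1}$. Then \eqref{loc} implies \eqref{s1} and \eqref{s3} for any finite set of indices $i$.

Each $\pi_i$ equals $1$ near $\cM_i\cap O'_i$. By compactness, a finite sum $e=\sum_{i\le I}e^{(i)}=1-\prod_{i\le I}(1-\pi_i)$ equals $1$ near $Q_1\times\{|\xi|\le2\}\times\{0\}$. Since $f$ is supported in $Q_1$ and $S_\Lambda h$ does not depend on $w$, we get $\langle f-\Op(e)f,S_\Lambda h\rangle=O(\Lambda^{-1}\|f\|\|h\|)$. This proves \eqref{s2}. \CQFD

\subsection{Iteration}

Let $L\in\cA$, $0<\nu<1$, $\lambda\ge2$ and $\sigma\ge1/\lambda$. We call \emph{$\sigma$-cell} a triple $(\Psi,T,\Lambda)$, where $\Psi=(Y,W)$ is a chart, $0<T\le1$, and
\begin{equation}\label{cell}
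T\Psi^*L\in\cA,\qquad\lambda^{\nu/2}\le\Lambda\le\lambda,\qquad\|DY^{-1}\|\le\lambda\mbox{ on }\D_4,\qquad T\omega>\sigma\Lambda .
\end{equation}
We write $\|\phi\|_{l,\Lambda}=\max_{i\le l}\Lambda^{-i}\|\nabla^i\phi\|_\infty$. The averages can only be large at frequencies that are carried by some $\sigma$-cell, in the following sense.

\begin{Prop}\label{PI}
Let $\Gamma\subset\{|\zeta|\le\lambda\}$ be measurable. Assume that, for every $\sigma$-cell,
\begin{equation}\label{NR}
\Big|\int e^{i\zeta\cdot Y(y)}\phi(y)\,dy\Big|\le C_l\,\lambda^{-l\nu/2}\|\phi\|_{l,\Lambda}\qquad\mbox{for all }\zeta\in\Gamma,\ \phi\in C_c^\infty(Q_2),\ l\ge0 .
\end{equation}
Then, for $f$ supported in $Q_1$ and $\rho=\int f\,dw$,
$$\int_\Gamma|\widehat\rho(\zeta)|^2d\zeta\le C\lambda^{2\nu}\sigma\|f\|_L^2,$$
where $C$ depends only on $\nu,d,M$ and the sequence $(C_l)$.
\end{Prop}

\pr We may assume that $\lambda$ is large and $\|f\|_L=1$. Let $\|h\|=1$, with $\widehat h=0$ outside $\Gamma$. We have to estimate $\langle f,h\rangle=\langle f,S_\lambda h\rangle$.

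\step{Step 1, the tree}
We apply Proposition \ref{PS} repeatedly, with $\eps=\nu/10$. A node $U$ of the resulting tree carries $f_U$, $h_U$, $L_U$, and the numbers
$$T_U=\prod\tau_j,\qquad\omega_U=\prod\omega_j,\qquad\Lambda_U=\lambda\prod\kappa_j,$$
the products being taken along its branch. It contributes $(T_U\omega_U)^{1/2}\langle f_U,S_{\Lambda_U}h_U\rangle$. We stop at $U$ if $T_U\omega_U>\sigma\Lambda_U$, and we then call $U$ \emph{heavy}. We also stop if $T_U\omega_U\le\lambda^\nu\sigma$. Otherwise we split $U$. The root is not heavy.

A node which is split has $\Lambda_U>\lambda^\nu\ge\Lambda_*$ and $T_U>\lambda^{\nu-1}$. Since the list in Proposition \ref{PS} is finite, every node satisfies
$$\Lambda_U\ge\lambda^{\nu/2},\qquad\prod\theta_j=T_U\Lambda_U/\lambda\ge\lambda^{-2}.$$
So the depth is at most $2\log_2\lambda$, and there are at most $\lambda^C$ nodes. By \eqref{s3}, the sums of $\|f_U\|_{L_U}^2$ and of $\|h_U\|^2$ over all the nodes are at most $2\lambda^{2\eps}$.

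The error at a node which is split, and the contribution of a terminal node which is not heavy, are both bounded by $C(\lambda^\nu\sigma)^{1/2}\|f_U\|_{L_U}\|h_U\|$. Their total is at most $C\lambda^\nu\sigma^{1/2}$. It remains to prove that $S_{\Lambda_U}h_U$ is uniformly smaller than any power of $\lambda^{-1}$ when $U$ is heavy.

\step{Step 2, heavy nodes}
Number the branch of $U$ from $0$ to $n$, and set $\overline Y_i=Y_{i+1}\circ\dots\circ Y_n$. By \eqref{s1},
\begin{equation}\label{thick}
\|D\overline Y_i^{\,-1}\|\le\lambda^{2\eps}\Lambda_i/\Lambda_n .
\end{equation}
In particular $U$ defines a $\sigma$-cell, with $Y=\overline Y_0$. Since $\|\widehat h\|_{L^1}\le C\lambda^{d/2}$, it suffices to consider $h(y)=e^{i\zeta\cdot y}$ with $\zeta\in\Gamma$. By \eqref{hj},
$$h_U(y_n)=\int e^{i\zeta\cdot y_0}\prod_{i=1}^n\cK_i(y_i,s_i)\,ds_1\dots ds_n,\qquad y_{i-1}=Y_i(y_i)+s_i/\Lambda_{i-1}.$$
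The region where some $|s_i|>\lambda^\eps$ contributes $O(nC^n\lambda^{-l})$ for every $l$, with $C$ independent of $l$. This is negligible.

Now fix $s_1,\dots,s_n$ with $|s_i|\le\lambda^\eps$. By \eqref{thick}, the holomorphic vector field $(D\overline Y_{i-1})^{-1}s_i/\Lambda_{i-1}$ is bounded by $\lambda^{-2\eps}$. Let $\varphi_n$ be the identity, and let $\varphi_{i-1}$ be $\varphi_i$ followed by the time one flow of this field. The maps $\varphi_i$ are holomorphic on $\D_3$ and within $n\lambda^{-2\eps}=o(1)$ of the identity. By descending induction, $y_i=\overline Y_i(\varphi_i(y_n))$.

In the convolution that defines $S_{\Lambda_n}h_U$ at a given point, we make the change of variable $y=\varphi_0(y_n)$. We obtain an integral as in \eqref{NR}, with
$$\|\phi\|_{l,\Lambda_n}\le C'_l\,\Lambda_n^d\,C^n\prod_i(1+|s_i|)^{-d-1}.$$
Indeed, at most $l$ of the $n$ factors $\cK_i$ are differentiated, and $n\le\Lambda_n$. Again $C$ is independent of $l$, so $\Lambda_n^dC^n$ is bounded by a fixed power of $\lambda$. We conclude by using \eqref{NR} with $l$ large and integrating in the $s_i$. \CQFD

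\subsection{Frequencies carried by a cell}

We now check \eqref{NR} when $b$ depends on $v$ only. This requires two Lemmas. For a matrix with no more rows than columns, $\Delta(\cdot)$ denotes the largest modulus of its maximal minors. We write $\adj G$ for the adjugate of $G$.

\begin{Lemma}\label{LM}
Let $D\ge1$ and $r>0$. Let $B(u,z)$ be a vector field in $u\in\C^d$, depending on $z\in\C^n$, which is holomorphic and bounded by $D$ on $\D_{2r}\times\D_2$. Assume that each vector of the canonical basis is the value at $u=0$ of a bracket, of length at most $D$, of Taylor coefficients of order at most $D$ of $B$ at $z=0$.

Let $G(u)$ be a $d\times d$ matrix of real polynomials of degree at most $D$, with $\det G\not\equiv0$, and put $\dot G=(B\cdot\nabla_u)G$. Then
$$\sup_{u,u'\in Q_r}\|\adj G(u)\,G(u')\|\le C(D,r,d,n)\sup_{Q_r\times Q_1}\Delta(G,\dot G).$$
\end{Lemma}

\pr Consider a sequence of pairs $(B,G)$. It suffices to prove that the ratio of the two sides is bounded along a subsequence, and we extract subsequences freely. Multiplying $G$ on the left by a constant invertible matrix multiplies both sides by the same number. We may thus assume that $\int_{Q_r}GG^T=I$, and that $G$ and $B$ converge to $G_\infty$ and $B_\infty$. The bracket assumption holds for $B_\infty$.

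\step{Step 1, diagonal form}
We apply Gaussian elimination to $G$. At each stage, the remaining entries are polynomials of bounded degree (minors of $G$) divided by a common denominator. We take as pivot the entry whose numerator has the largest norm. After normalization, this numerator converges to a non zero polynomial, and we restrict $u$ to a smaller ball on whose closure the limit does not vanish. We end with a fixed complex ball $O$, centered in the interior of $Q_r$, on which
$$G=P\,\Sigma\,P',\qquad\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_d).$$
Here $P,P'$ and their inverses are holomorphic and bounded, and the $\sigma_i$ are positive constants with $\sigma_{l+1}=O(\sigma_l)$.

Absorbing bounded factors in $P'$, we arrange that $1=\sigma_1\ge\dots\ge\sigma_d$, and that for each $l<d$ either $\sigma_{l+1}=\sigma_l$ or $\sigma_{l+1}/\sigma_l\to0$. In the second case we call $l$ a \emph{gap}. We also assume that $P\to P_\infty$.

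The polynomial matrix $\adj G$ is $O(\sigma_1\cdots\sigma_{d-1})$ on $O$, hence on $Q_r$. With $\Omega=P^{-1}\dot P$, we have
$$(G,\dot G)=P\,(\Sigma,\Omega\Sigma)\begin{pmatrix}P'&\dot P'\\0&P'\end{pmatrix}.$$
By the Cauchy--Binet formula, it is enough to find a fixed real point of $O\times Q_1$ at which
\begin{equation}\label{goal}
\Delta(\Sigma,\Omega\Sigma)\ge c\,\sigma_1\cdots\sigma_{d-1}.
\end{equation}
This is clear if there is no gap.

\step{Step 2, every gap is crossed}
Let $\Omega^\infty$ be the limit of $\Omega$, and let $l$ be a gap. We claim that $\Omega^\infty_{ij}\not\equiv0$ for some $j\le l<i$. Otherwise the span of the first $l$ columns of $P_\infty(u)$, seen as a map into the Grassmannian, is annihilated by all the fields $B_\infty(\cdot,z)$. It is then annihilated by the brackets of their Taylor coefficients. These span $\C^d$ on a dense set, so the map is constant. The range of $G_\infty(u)$ then lies in a fixed proper subspace, which contradicts $\int G_\infty G_\infty^T=I$.

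\step{Step 3, choice of a minor}
Let $l_0$ be the first gap. Given a gap $l_{m-1}$, let $i_m$ be the largest $i$ such that $\Omega^\infty_{ij}\not\equiv0$ for some $j\le l_{m-1}$, and let $j_m$ be such a $j$. By Step 2, $i_m>l_{m-1}$. Let $l_m$ be the first gap $\ge i_m$, and stop if there is none.

By maximality, $\Omega^\infty_{i_mj_{m'}}\equiv0$ for $m'<m$. So the matrix $(\Omega^\infty_{i_mj_{m'}})$ is triangular, and its determinant is not zero at some real point. Take the columns of $\Sigma$ whose index is not one of the $i_m$, and the columns of $\Omega\Sigma$ of indices $j_m$. At this point, their determinant has modulus at least
$$c\,\sigma_1\cdots\sigma_d\prod_m\frac{\sigma_{j_m}}{\sigma_{i_m}}.$$
Now $\sigma_{j_1}=1$, $\sigma_{j_{m+1}}\ge\sigma_{l_m}=\sigma_{i_m}$, and the last $\sigma_{i_m}$ equals $\sigma_d$. The product over $m$ is thus at least $1/\sigma_d$, which proves \eqref{goal}. \CQFD

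The second Lemma is a holomorphic form of the construction of \cite{NSW}; see \cite{TW} and \cite{St} for uniform versions. We include the short proof.

\begin{Lemma}\label{LN}
Let $V_1,\dots,V_q$ be holomorphic vector fields on $\D_3\subset\C^d$, bounded by $D$ together with their first derivatives. Assume that $[V_i,V_j]=\sum_l c_{ij}^lV_l$, with $c^l_{ij}$ holomorphic and bounded by $D$. Let $y\in Q_{5/2}$, and number the fields so that
$$J_0:=|\det(V_1,\dots,V_d)(y)|=\Delta(V_1,\dots,V_q)(y).$$
Assume $J_0>0$, and put $\Phi(u)=\exp(\sum_{i\le d}u_iV_i)\,y$. Then on $\D_{2r}$
$$C^{-1}J_0\le|\det D\Phi|\le CJ_0,\qquad|\Phi^*V_l|\le C\quad(1\le l\le q),$$
where $r\in\,]0,1[$ and $C$ depend only on $D,q,d$.
\end{Lemma}

\pr Let $\Delta_I$ be the determinant of a $d$-tuple $I$ of these fields. Then $V_l\Delta_I$ is the sum of $(\dv V_l)\Delta_I$ and of the $d$ determinants in which one $V_i$ is replaced by $[V_l,V_i]$. So $|V_l\Delta_I|\le C\max_{I'}|\Delta_{I'}|$. For small $r$, Gronwall's lemma gives $|\Delta_I(\Phi(u))-\Delta_I(y)|\le J_0/2$. By Cramer's rule, each $V_l$ is, at $\Phi(u)$, a combination of $V_1,\dots,V_d$ with coefficients bounded by $3$.

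With $V=\sum u_iV_i$, we have $\partial_{u_j}\Phi=\int_0^1((e^{sV})_*V_j)(\Phi(u))\,ds$. By the bracket relations, the $q$ vectors $((e^{sV})_*V_l)(\Phi(u))$ solve a linear system in $s$ with coefficients $O(|u|)$. Hence $D\Phi=(V_1,\dots,V_d)(\Phi)\,(I+O(|u|))$, and both estimates follow. \CQFD

For $L=b(v)\cdot\nabla_X+F(X,v)\cdot\nabla_v$ in $\cA$, we introduce the weight
$$m(\zeta)=\int_{Q_4}\frac{dv}{1+|b(v)\cdot\zeta|}.$$
It does not involve the force.

\begin{Lemma}\label{LO}
For such an $L$, the set $\Gamma=\{|\zeta|\le\lambda;\ m(\zeta)\le\lambda^{-\nu}\sigma\}$ satisfies \eqref{NR}, with constants depending only on $l,\nu,d,M$.
\end{Lemma}

The idea is the following. The force may keep a trajectory inside a thin curved cell, which a straight line leaves $R$ times sooner. But then the set of velocities met in the cell is $R$ times larger than the set of velocities above one point. In $m$ these two effects cancel.

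\medskip
\pr We may assume that $\lambda$ is large. Let $(\Psi,T,\Lambda)$ be a $\sigma$-cell and let $\zeta\in\Gamma$. Put $\varrho=\lambda^{-\nu/(2M+2)}$, and fix an integer $D\ge(2M+2)/\nu$, so that $\varrho^D\le1/\lambda$.

\step{Step 1, adapted coordinates}
For $z=(w,w')\in\C^M\times\C^d$, consider the vector field in $y$
$$\mathcal B(y,z)=\varrho\,DY(y)^{-1}\big(T\,b(W(y,\varrho w))+w'/\lambda\big).$$
By \eqref{cell}, it is $O(\varrho)$ for $y\in\D_4$, $w\in\D_{4/\varrho}$, $w'\in\D_2$. Let $V_1,\dots,V_q$ be the brackets, of length between $1$ and $D$, of its Taylor coefficients of order at most $D$ at $z=0$. They include the columns of $\varrho\lambda^{-1}DY^{-1}$.

As $DY$ is bounded on $\D_3$, every holomorphic field of size $O(\varrho^{D+1})$ is a combination of these columns with bounded coefficients. This applies to the brackets of length between $D+1$ and $2D$, and to the Taylor remainder of $\mathcal B$ for $z\in\D_2$. Consequently Lemma \ref{LN} applies at every $y\in Q_{5/2}$. Since $\Phi^*V_i(0)$ is the $i$-th basis vector for $i\le d$, the field $B=\Phi^*\mathcal B$ satisfies the assumptions of Lemma \ref{LM}. All constants are uniform.

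Fix $y$, and set $\widehat Y=Y\circ\Phi$, $G=D\widehat Y$, $\widehat W(u,w)=W(\Phi(u),\varrho w)$. Then
\begin{equation}\label{flat}
GB=\varrho\,T\,b(\widehat W)+\varrho\,w'/\lambda,\qquad|\det D_w\widehat W|=\varrho^M\omega\ge\lambda^{-2}.
\end{equation}
On $\D_{2r}$, $|\det G|$ is comparable to $J:=\delta J_0$, and $J\ge(\varrho/\lambda)^d\ge\lambda^{-2d}$.

The fields $V_l$ are $O(\varrho)$, so $\widehat Y$ and $\widehat W$ are holomorphic and bounded on $\D_{c/\varrho}$. Hence $G$ and $\widehat W$ are within $\lambda^{-3d}$, in $C^1(\D_2)$, of polynomials whose degree depends only on $\nu,d,M$.

\step{Step 2, translations}
Let
$$E=\sup_{Q_r\times Q_1}\Delta(D_u\widehat W,D_w\widehat W),\qquad R=\frac{E}{\varrho^M\omega}\ge1 .$$
We differentiate \eqref{flat} in $u$ and in $w$. Since $G$ is a Jacobian matrix and $b$ depends on $v$ only, we find
$$\dot G+G\,D_uB=\varrho T\,Db(\widehat W)\,D_u\widehat W,\qquad G\,D_wB=\varrho T\,Db(\widehat W)\,D_w\widehat W .$$
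Therefore
$$G^{-1}\dot G=D_wB\;(D_w\widehat W)^{-1}D_u\widehat W-D_uB .$$
By Cramer's rule, the minors of all sizes of $(D_w\widehat W)^{-1}D_u\widehat W$ are bounded by $R$. The derivatives of $B$ are bounded, so all the minors of $G^{-1}\dot G$ are $O(R)$. This means that $\Delta(G,\dot G)\le CRJ$ on $Q_r\times Q_1$.

We apply Lemma \ref{LM} to the polynomial approximation of $G$. The errors are $O(\lambda^{-3d})$, which is less than $J$. For $v\in\widehat W(Q_r\times Q_1)$, the vector $\varrho Tb(v)$ has the form $G(u')B$, by \eqref{flat} with $w'=0$. We get
$$|\adj G(u)\,\varrho Tb(v)|\le CRJ$$
for $u\in Q_r$. By polynomial approximation again, this extends to $u\in\D_{2r}$. So the vector field
$$Z(u)=\varrho T\,G(u)^{-1}b(v)$$
is $O(R)$ on $Q_r$, and so are its derivatives of each order.

\step{Step 3, size of the phase}
Choose $v\in\widehat W(Q_r\times Q_1)$ which maximizes $|b(v)\cdot\zeta|$. The derivative of $\zeta\cdot\widehat Y$ along $Z$ is the constant $\gamma_0=\varrho T\,b(v)\cdot\zeta$.

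Restrict the polynomial approximation of $\widehat W$ to an $M$-dimensional coordinate slice of $Q_r\times Q_1$ on which the minor $E$ is attained. Its Jacobian is a polynomial of bounded degree whose modulus reaches $E/2$, so its $L^1$ norm is at least $cE$. By B\'ezout's theorem and the area formula, the image has measure at least $cE$. On this image, $|b\cdot\zeta|\le|b(v)\cdot\zeta|+1$. Consequently
$$\lambda^{-\nu}\frac{T\omega}{\Lambda}>m(\zeta)\ge\frac{cE}{1+|b(v)\cdot\zeta|}\ge\frac{c\,\varrho^{M+1}\,T\omega R}{1+|\gamma_0|}.$$
Hence $|\gamma_0|\ge c\lambda^{\nu/2}\Lambda R$. Integrating by parts $l$ times along $Z/\gamma_0$, we obtain
\begin{equation}\label{ibp}
\Big|\int e^{i\zeta\cdot\widehat Y(u)}\tilde\phi(u)\,du\Big|\le C_l\lambda^{-l\nu/2}\|\tilde\phi\|_{l,\Lambda},\qquad\tilde\phi\in C_c^\infty(Q_r).
\end{equation}

\step{Step 4, back to the cell}
For $s\in\R^q$ let $\varphi_s=\exp(\sum s_lV_l)$. Take $\chi\in C_c^\infty(\R^q)$ with integral $1$ and small support. Changing variables for each $s$ gives
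$$\int e^{i\zeta\cdot Y}\phi\,dy=\int_{Q_{5/2}}\int\chi(s)\,(e^{i\zeta\cdot Y}\phi)(\varphi_s(y))\det D\varphi_s(y)\,ds\,dy .$$
For fixed $y$, we have $\varphi_s(y)=\Phi(u(s))$ with $u(s)=\exp(\sum s_l\Phi^*V_l)\,0$. The derivatives of $u(s)$ are bounded, and $\partial u/\partial(s_1,\dots,s_d)=I$ at $s=0$. We may thus replace the variables $s_1,\dots,s_d$ by $u$. The inner integral then has the form \eqref{ibp}, with $\|\tilde\phi\|_{l,\Lambda}\le C_l\|\phi\|_{l,\Lambda}$. \CQFD

\begin{Prop}[Weighted averaging lemma]\label{PW}
Let $L=b(v)\cdot\nabla_X+F(X,v)\cdot\nabla_v$ belong to $\cA$. Let $f$ be supported in $Q_1$ and let $\rho=\int f\,dv$. For all $\eps>0$ and $\lambda\ge2$,
$$\int_{|\zeta|\le\lambda}\frac{|\widehat\rho(\zeta)|^2}{m(\zeta)}\,d\zeta\le C(\eps,d,M)\,\lambda^\eps\,\|f\|_L^2 .$$
\end{Prop}

\pr We have $c/\lambda\le m\le C$ on the domain of integration, and we may assume that $\lambda$ is large. We split the domain into $O(\log\lambda)$ sets $\{2^{j-1}<m\le2^j\}$. On each of them we apply Lemma \ref{LO} and Proposition \ref{PI}, with $\sigma=2^j\lambda^\nu$. The total is at most $C\lambda^{3\nu}\log\lambda\,\|f\|_L^2$, and $\nu$ is arbitrary. \CQFD

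\subsection{Coefficients with finite regularity}

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $\Pi_\lambda=\Pi(D_X/\lambda)$ be a Littlewood--Paley projector, with $\Pi$ supported in $\{1/4\le|\zeta|\le1\}$. Let $\lambda\ge1$, $0<r\le\lambda^{-1/(k+1)}$, $\mu=\lambda r$ and $0<\eps<\alpha/2$. We first consider a solution $f$ of \eqref{eq} which is supported in a fixed compact set and in $\{v\in Q_{A-5r}\}$. We claim that $\rho=\int f\,dv$ satisfies
\begin{equation}\label{key}
\|\Pi_\lambda\rho\|\le C\mu^{\eps-\alpha/2}\big(\|f\|+r\|g\|\big).
\end{equation}
This is obvious for $\mu\le2$, so we assume $\mu>2$.

\step{Step 1, polynomial coefficients}
We divide the variables $X$ and $v$ by $r$, keeping the same names for the functions. The right-hand side of the equation becomes $rg$, and $\Pi_\lambda$ becomes $\Pi_\mu$.

Take a partition of unity by translates $\chi_{ij}$ of one smooth function, with $\chi_{ij}$ supported in $z_{ij}+Q_{1/4}$ and $z_{ij}=(X_i,v_j)\in\frac14\mathbb Z^{d+M}$. We keep the terms which meet $\supp f$. Let $b_j$ and $F_{ij}$ be the Taylor polynomials of $b$ and $F$ at $z_{ij}$, of degrees $<k$ and $<k-1$ (so $F_{ij}=0$ if $k=1$). On $z_{ij}+\D_4$ they are bounded, with gradients $O(r)$. Put $\delta=\min(1,1/(\mu r))$, so that $\delta\ge1/\mu$. Since $\mu r^k\le1$, we have on $z_{ij}+Q_4$
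\begin{equation}\label{tay}
|b-b_j|\le Cr^k\le C/\mu,\qquad|F-F_{ij}|\le Cr^{k-1}\le C\delta .
\end{equation}
Up to a translation and a fixed constant factor, $L_{ij}=b_j\cdot\nabla_X+F_{ij}\cdot\nabla_v$ belongs to $\cA$.

Let $\varphi=\mu^d\varphi_1(\mu X)\,\delta^{-M}\varphi_2(v/\delta)$, where $\varphi_1,\varphi_2\in C_c^\infty(Q_{1/4})$ have integral $1$ and $\widehat\varphi_1\neq0$ on the closed unit ball. The function $f_{ij}=\varphi*(\chi_{ij}f)$ is supported in $z_{ij}+Q_{1/2}$. We claim that, for $1\le p<\infty$,
\begin{equation}\label{fij}
\sum_{i,j}\big(\|f_{ij}\|_{L^p}^p+\|L_{ij}f_{ij}\|_{L^p}^p\big)\le C\big(\|f\|_{L^p}^p+\|rg\|_{L^p}^p\big).
\end{equation}
Indeed, with $V=(b,F)$ and $V_{ij}=(b_j,F_{ij})$,
$$\dv(V_{ij}\chi_{ij}f)=r\chi_{ij}g+fV\cdot\nabla\chi_{ij}+\dv\big((V_{ij}-V)\chi_{ij}f\big).$$
After convolution with $\varphi$, the last term is bounded in $L^p$ by $C\|\chi_{ij}f\|_{L^p}$, thanks to \eqref{tay}. The commutator of $\dv(V_{ij}\,\cdot)$ with the convolution has the kernel
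$$(V_{ij}(z)-V_{ij}(z'))\cdot\nabla\varphi(z-z')+\dv V_{ij}(z)\,\varphi(z-z').$$
Its norm is at most $Cr\delta\mu+C\le C$. This proves \eqref{fij}.

With $\Pi'=\Pi/\widehat\varphi_1$, we have the identity
\begin{equation}\label{id}
\Pi_\mu\rho=\Pi'_\mu\sum_i\rho_i,\qquad\rho_i=r^M\sum_j\rho_{ij},\qquad\rho_{ij}=\int f_{ij}\,dv .
\end{equation}

\step{Step 2, sum over the cubes}
Let $m_j(\zeta)=\int_{v_j+Q_4}(1+|b_j\cdot\zeta|)^{-1}dv$. The cubes $v_j+Q_4$ have bounded overlap, and in the original variables they lie in $[-A,A]^M$. So \eqref{tay} and \eqref{ND} give
$$r^M\sum_jm_j(\zeta)\le C\mu^{-\alpha}\log\mu\qquad\mbox{for }\mu/4\le|\zeta|\le\mu .$$
By the Cauchy--Schwarz inequality,
$$|\widehat\rho_i|^2\le\Big(r^M\sum_jm_j\Big)\Big(r^M\sum_j\frac{|\widehat\rho_{ij}|^2}{m_j}\Big),$$
and Proposition \ref{PW} bounds the integral of each $|\widehat\rho_{ij}|^2/m_j$ over $|\zeta|\le\mu$.

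The $\rho_i$ are supported in cubes of unit size with bounded overlap, and the kernel of $\Pi_\mu'$ has mass $O(1/\mu)$ outside the unit ball. Hence
$$\Big\|\Pi'_\mu\sum_i\rho_i\Big\|^2\le C\sum_i\|\Pi'_\mu\rho_i\|^2+C\mu^{-2}\sum_i\|\rho_i\|^2 .$$
Also $\|\rho_i\|^2\le Cr^M\sum_j\|f_{ij}\|^2$. Altogether,
\begin{equation}\label{sum}
\Big\|\Pi'_\mu\sum_i\rho_i\Big\|^2\le Cr^M\mu^{2\eps-\alpha}\sum_{i,j}\|f_{ij}\|_{L_{ij}}^2 .
\end{equation}
Note that \eqref{sum} holds for arbitrary functions $f_{ij}$ supported in $z_{ij}+Q_1$. We combine it with \eqref{fij} and \eqref{id} and return to the original variables, which removes the factor $r^M$. This is \eqref{key}.

\step{Step 3, conclusion}
Let $f$ be as in the Theorem. After a cutoff, it has compact support in $X$. Put $r_n=2^{-n}\lambda^{-1/(k+1)}$. The Lipschitz function $\psi$ vanishes on the boundary of $Q_A$. A dyadic partition in the distance to this boundary gives $\psi=\sum_{n\ge0}\psi_n$, where $\supp\psi_n\subset Q_{A-5r_n}$, $|\nabla\psi_n|\le C$ and $|\psi_n|\le C2^{-n}$.

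The function $\psi_nf$ solves \eqref{eq} with right-hand side $\psi_ng+fF\cdot\nabla\psi_n$. By \eqref{key} with $r=r_n$,
$$\|\Pi_\lambda\rho_\psi\|\le C\sum_{n\ge0}2^{-n}(\lambda r_n)^{\eps-\alpha/2}\le C\lambda^{\eps-s_k}.$$
As $\eps$ is arbitrary, the Theorem follows. \CQFD

\section{Optimality for a constant force field}

In the examples below, the particles of a small set of velocities feel a field $a$ which oscillates quickly with mean zero. Condition \eqref{ND} sees the amplitude of the oscillation, whereas the displacement of the particles is much smaller. The second example also uses the instability of sublevel set estimates under perturbation, a phenomenon which goes back to Varchenko \cite{Va}.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
We start with $N=1$ and write $v=(v_1,v_2,v_3,z)$, with $z\in\R^n$. Let $q=n/\alpha$. In case 1 we take $n>\alpha k$, so that $q>k$. In case 2 we take $n\ge3$ such that $q$ is an even integer.

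\step{Step 1, the velocity field}
For large integers $j$, let $\eps_j=2^{-j^3}$ and $\varrho_j=\eps_j^{1/q}$. Let $\varphi\in C_c^\infty(\{|z|<2\})$ be equal to $1$ on the unit ball, and define
$$\begin{array}{lll}
\mbox{case 1:}\quad&u_j(z)=-|z|^q\varphi(z/\varrho_j),&r_j=2^j\eps_j^{1/k},\\[3pt]
\mbox{case 2:}&u_j(z)=(|z|^2-\varrho_j^2)^{q/2}-|z|^q,\qquad&r_j=2^{-j^2}.
\end{array}$$
Take $\chi,\tilde\chi\in C_c^\infty(]1,2[)$ with values in $[0,1]$, such that $\tilde\chi=1$ on $\supp\chi$ and $\chi=1$ on a non-trivial interval $I$. We set
$$a(v)=|z|^q+\sum_j\Big(\chi(2^jv_3)\,u_j(z)+\eps_j\,\tilde\chi(2^jv_3)\,(2+v_2)\cos\frac{v_1}{r_j}\Big).$$
On compact sets, the $C^k$ norm of the $j$-th term is $O(2^{jk}\varrho_j^{q-k}+2^{-jk})$ in case 1. In case 2 its $C^l$ norm is $O(2^{jl}\varrho_j^2+\eps_jr_j^{-l})$ for every $l$. So $a$ has the required regularity.

\step{Step 2, non degeneracy}
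We prove that $\meas\{v\in Q_1;\ |a(v)-c|\le\eta\}\le C\eta^\alpha$ for all $c\in\R$. Since $a$ is bounded on $Q_1$, this implies \eqref{ND}. We fix $v_3$, so that at most one index $j$ is involved.

If $|z|^q$ ranges over an interval of length $\eta$, then $|z|^n$ ranges over an interval of length at most $\eta^\alpha$. Integrating first in $z$, this settles the case where all the $\chi(2^jv_3)$ vanish.

Otherwise $\tilde\chi(2^jv_3)=1$. For $|z|\ge2\varrho_j$, the function $|z|^q+\chi(2^jv_3)u_j(z)$ is a function of $|z|^q$ whose derivative is bounded below by a positive constant. Hence, for all $c'\in\R$,
\begin{equation}\label{zs}
\meas\{z;\ \big||z|^q+\chi(2^jv_3)u_j(z)-c'\big|\le\eta\}\le C(\eps_j^\alpha+\eta^\alpha).
\end{equation}
This is enough for $\eta\ge\eps_j$.

Let $\eta<\eps_j$. By \eqref{zs} with $4\eps_j$ in place of $\eta$, the variable $z$ is confined to a set of measure $C\eps_j^\alpha$. The image of the Lebesgue measure on $[-1,1]^2$ under $(2+v_2)\cos(v_1/r_j)$ has a bounded density, since its value at $y$ is at most $C\int_1^3(u-|y|)_+^{-1/2}du$. So, for each $z$, the admissible $(v_1,v_2)$ have measure at most $C\eta/\eps_j$. The total is at most $C\eps_j^{\alpha-1}\eta\le C\eta^\alpha$.

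\step{Step 3, the solutions}
Let $\lambda_j=1/(\eps_jr_j)$ and
$$E_j=\{(v_3,z);\ 2^jv_3\in I,\ \big||z|^q+u_j(z)\big|\le1/\lambda_j\}.$$
Fix a non negative $\phi\in C_c^\infty(]-\frac12,\frac12[^2)$, $\phi\not\equiv0$, and take $\psi=1$ on $Q_{1/2}$. We put
$$f_j=\phi(t,x)\,\phi(v_1,v_2)\,\mathbf 1_{E_j}(v_3,z)\,\exp\Big(\frac i3\Big(\lambda_jx-(2+v_2)\sin\frac{v_1}{r_j}\Big)\Big).$$
On $E_j$, the field $L=\partial_t+a\,\partial_x+\partial_{v_1}$ maps the phase to $\lambda_j(|z|^q+u_j)/3$, which is bounded. So $\|f_j\|_L^2\le C|E_j|$. The average of $f_j$ is $c_j|E_j|\,\phi(t,x)e^{i\lambda_jx/3}$, and $\mathrm{Re}\,c_j\ge\cos(1)\int\phi$. Therefore
\begin{equation}\label{rat}
\frac{\|\rho_\psi[f_j]\|_{H^s}^2}{\|f_j\|_L^2}\ge c\,\lambda_j^{2s}|E_j| .
\end{equation}

In case 1, $|E_j|\ge c2^{-j}\eps_j^\alpha$ and $\lambda_j=2^{-j}\eps_j^{-(k+1)/k}$. The ratio \eqref{rat} tends to infinity for every $s>s_k$.

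In case 2, the condition on $z$ reads $||z|^2-\varrho_j^2|\le\varrho_j^2r_j^{2/q}$, so $|E_j|\ge c2^{-j}\eps_j^\alpha r_j^{2/q}$. For $s=\alpha/2$ the ratio is at least $c2^{-j}r_j^{-(n-2)/q}$, which also tends to infinity.

Consider the Hilbert space of functions $f$ supported in $Q_1$ with $\|f\|_L<\infty$. For the above values of $s$, the sets $\{\|\rho_\psi\|_{H^s}\le R\}$ are closed in this space and have empty interior. By Baire's theorem, some $f$ lies in none of them (countably many $s$ and $R$ suffice). We take $g=Lf$.

\step{Step 4, other dimensions}
For $N>1$, we add $N-1$ velocity variables $v'$ and use the field $(a(v),v')$. It satisfies \eqref{ND}, by Step 2 and Fubini's theorem. We may also add variables on which the field does not depend. We multiply $f$ and $\psi$ by smooth non negative cutoffs in the new variables. This covers all $M\ge n+N+2$. \CQFD

\section{About velocity fields depending on $(t,x)$}

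Propositions \ref{PS} and \ref{PI} allow $b$ to depend on $X$. Only Lemma \ref{LO} has to be replaced.

\begin{Prop}\label{PH}
Let $L=b(X,v)\cdot\nabla_X+F(X,v)\cdot\nabla_v$ belong to $\cA$, let $\lambda\ge2$, and put
$$m_*=\sup_{X\in Q_3,\ |\zeta|=\lambda}\ \int_{Q_4}\frac{dv}{1+|b(X,v)\cdot\zeta|}.$$
For $f$ supported in $Q_1$, $\rho=\int f\,dv$ and $\eps>0$,
$$\int_{\lambda/4\le|\zeta|\le\lambda}|\widehat\rho(\zeta)|^2d\zeta\le C(\eps,d,M)\,\lambda^\eps\,m_*\,\|f\|_L^2 .$$
\end{Prop}

\pr Since $m_*\ge c/\lambda$, we may assume that $\lambda$ is large and take $\sigma=\lambda^\nu m_*$ in Proposition \ref{PI}. It suffices to check \eqref{NR}.

Consider a $\sigma$-cell, a point $y\in Q_3$, and $|\zeta|=\lambda$. The set $W(y,Q_1)$ has measure $2^M\omega$, and on it $T|b(Y(y),v)\cdot\zeta|\le C|DY(y)^T\zeta|$. Thus
$$m_*\ge\frac{c\,T\omega}{1+|DY(y)^T\zeta|}\ge\frac{c\,\lambda^\nu m_*\Lambda}{1+|DY(y)^T\zeta|}.$$
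It follows that $\|DY^{-1}\|\le C\lambda^{1-\nu}/\Lambda$ on $Q_3$.

By Cauchy's estimates and \eqref{cell}, the derivatives of each order of $DY^{-1}$ are $O(\lambda)$ on $Q_3$. The inequality $\|\nabla^iu\|_\infty\le C\|u\|_\infty^{1-i/n}\|u\|_{C^n}^{i/n}$, with $n$ large, improves this to $O(\lambda^{1-\nu/2}/\Lambda)$. For $\lambda/4\le|\zeta|\le\lambda$, we obtain \eqref{NR} by integrating by parts along $DY^{-1}\zeta/|\zeta|^2$. \CQFD

\noindent{\bf Proof of Theorem \ref{T3}.}
Fix an integer $k$ and take $r=\lambda^{-1/(k+1)}$. For large $\lambda$, $\psi$ is supported in $Q_{A-5r}$. We follow the proof of \eqref{key} for $\psi f$, cut off in $X$. Step 1 is unchanged, except that the Taylor polynomial of $b$ now depends on $X$ and on $i$.

In Step 2 we apply Proposition \ref{PH} to each $L_{ij}$, at frequency $\mu$. By \eqref{ND} and \eqref{tay}, $m_*\le Cr^{-M}\mu^{-\alpha}\log\mu$. There are $O(r^{-M})$ indices $j$, so \eqref{sum} holds with an additional factor $r^{-M}$. Hence $\rho_\psi\in H^s_{loc}$ for
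$$s<\frac{\alpha k-M}{2(k+1)},$$
and we let $k$ tend to infinity. \CQFD

\section{Extension to the $L^p$ framework}

\noindent{\bf Proof of Theorem \ref{T4}.}
We keep the notations of Steps 1 and 2 in the proof of Theorem \ref{T1}, and we interpolate \eqref{sum}. Cut off $L_{ij}$ outside a neighborhood of $z_{ij}+Q_1$. For a large constant $C_1$, the resolvent
$$\mathcal R_{ij}u=(C_1+L_{ij})^{-1}u=\int_0^\infty e^{-C_1t}\,u\circ\exp(-tL_{ij})\,dt$$
is bounded on $L^p$ for $1\le p\le\infty$, uniformly in $i,j$. Let $\chi'_{ij}$ be translates of one cutoff, supported in $z_{ij}+Q_1$ and equal to $1$ on $z_{ij}+Q_{1/2}$. Consider the linear map
$$\mathcal T:\ (u_{ij})\longmapsto r^M\,\Pi'_\mu\sum_{i,j}\int\chi'_{ij}\,\mathcal R_{ij}u_{ij}\,dv ,$$
from $\ell^p(L^p)$ to $L^p$. Its norm is at most $Cr^M$ for $p=1$, and at most $C$ for $p=\infty$. By \eqref{sum}, it is at most $Cr^{M/2}\mu^{\eps-\alpha/2}$ for $p=2$. The Riesz--Thorin theorem gives the bound $Cr^{M/p}\mu^{(2\eps-\alpha)/\max(p,p')}$.

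For $u_{ij}=(C_1+L_{ij})f_{ij}$, identity \eqref{id} shows that $\mathcal T(u_{ij})=\Pi_\mu\rho$. With \eqref{fij} we obtain, in the original variables,
$$\|\Pi_\lambda\rho\|_{L^p}\le C\mu^{(2\eps-\alpha)/\max(p,p')}\big(\|f\|_{L^p}+r\|g\|_{L^p}\big).$$
We conclude as in Step 3 of the proof of Theorem \ref{T1}.

In the setting of Theorem \ref{T3}, the same estimate holds with an additional factor at most $r^{-M/2}=\lambda^{M/(2k+2)}$, and $k$ is arbitrary. \CQFD

\end{document}
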